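\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Transverse instability of KdV--Burgers fronts\\ in wide channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a model for undular bores in a channel, in which the Korteweg--de Vries--Burgers equation is coupled to a transverse velocity. Bronski, Clifton, and Hur proved that the planar front is globally stable when the channel is narrow and the dispersion parameter $\nu$ is moderate. They observed no instability at any width, and asked whether a restriction on the width is needed. We prove that for all large $|\nu|$ the front is linearly and nonlinearly unstable in every channel wider than a constant multiple of $|\nu|^{3/4}$, and on the whole plane. Each transverse wave number in a band carries at least $c|\nu|^{1/2}$ unstable eigenvalues, located near $1/(4|\nu|)$. Monotone fronts, in contrast, are stable to small localized perturbations in channels of every width. The instability is found by showing that a limit of the logarithm of the Evans function has a divergent Taylor series.
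\end{abstract}

\section{Introduction}

We are concerned with the stability of planar fronts in the system
\begin{equation}\label{e:model}
\left\{\begin{aligned}
&u_t+uu_x+v_y=\Delta u+\nu u_{xxx},\\
&v_t+u_y=\Delta v,
\end{aligned}\right.
\end{equation}
which describes an undular bore with weak transverse motion. The bore propagates in the $x$-direction, $u$ is the surface displacement, $v$ is the transverse velocity, and $\nu\in\R$ compares dispersion with dissipation. Bronski, Clifton, and Hur \cite{BCH} obtained \eqref{e:model} by adding viscosity to the second equation of a model of Rajopadhye \cite{Raj}. We work in the channel $\R\times(-L,L)$, with
\begin{equation}\label{e:BC}
u_y=0\quad\text{and}\quad v=0\qquad\text{at }y=\pm L,
\end{equation}
or on the whole plane, in which case we write $L=\infty$.

For $v=0$ and $u$ independent of $y$, \eqref{e:model} is the Korteweg--de Vries--Burgers (KdVB) equation. Hence $(\phi(x),0)$ is a stationary solution whenever
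\begin{equation}\label{e:profile}
\nu\phi_{xx}+\phi_x=\tfrac12(\phi^2-1),\qquad \phi(\pm\infty)=\mp1 .
\end{equation}
This front exists for every $\nu$, is unique up to translation, and is monotone exactly when $|\nu|\leq1/4$ \cite{BS}. For large $|\nu|$ it is a fully developed undular bore: a train of order $|\nu|^{1/2}$ slowly varying cnoidal waves, headed by solitary waves \cite{Johnson,AKN}.

In one dimension, Pego \cite{Pego} proved that monotone fronts are stable to small perturbations. Barker, Bronski, Hur, and Yang \cite{BBHY} and Chen, Eun, Kang, and Shen \cite{CEKS} treated perturbations of any size, and their results together cover $|\nu|\leq3.9$. For higher power nonlinearities, Pego, Smereka, and Weinstein \cite{PSW} found unstable fronts numerically.

In two dimensions, Rajopadhye \cite{Raj} proved stability of monotone fronts under small perturbations in the original model. For \eqref{e:model}, global stability is proved in \cite{BCH} under the spectral hypothesis of \cite{BBHY}, in channels of width up to about $10$. Chen, Ravichandar, and Shen \cite{CRS} obtained global stability for dissipative Kadomtsev--Petviashvili and Zakharov--Kuznetsov equations, under conditions which, after scaling, also amount to moderate dispersion and a narrow domain. In the simulations of \cite{BCH} the fronts appeared stable at all widths. The authors left open whether instability sets in for wider channels, and what happens on the whole plane.

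We show that instability does set in. In Section \ref{s:inst} we prove that for all sufficiently large $|\nu|$ the front is linearly and nonlinearly unstable, even modulo translations, whenever
\[
C_0|\nu|^{3/4}\leq L\leq\infty .
\]
To our knowledge this is the first instability result for \eqref{e:model}. In Section \ref{s:stab} we show that conditions on both $L$ and $\nu$ are needed: no transverse mode is unstable if $L<\frac\pi2(3|\nu|)^{1/4}$, and monotone fronts are locally stable at every width. The instability theorem is asymptotic in $\nu$, and it makes no assertion about the range $|\nu|\leq3.9$.

\paragraph{Instability from a failure of analyticity.}
Measure lengths in units of $|\nu|^{1/2}$, and consider a perturbation with growth rate $S/|\nu|$. Two solitary waves at a large distance $T$ near the head of the bore interact through their tails, with strength $e^{-T}$. They also interact through the diffusing field $v$, and a round trip by this route has strength $e^{-2\sqrt S\,T}$. The two effects exchange dominance at $S=1/4$, and this is where we find the eigenvalues.

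The difficulty is that the eigenvalues of a long, slowly varying, non-self-adjoint problem cannot in general be read off from the problems with frozen coefficients; see \cite{CHR,CaRS}. In our case every frozen problem is in fact hyperbolic at $S=1/4$. We therefore argue indirectly. The rescaled logarithm of the Evans function is subharmonic in $S$, and its limit is harmonic if there are few eigenvalues. For real $S$ this limit is an integral of Floquet exponents over all the cnoidal waves in the bore. We compute its leading term for long transverse waves, and show that the competition just described makes its Taylor series at $S=1/4$ diverge.

The relation between Lyapunov exponents and eigenvalue counts is familiar from the Thouless formula \cite{CS}. The reduction of the small Floquet exponents to a cubic is in the spirit of Whitham theory and of Bronski and Johnson \cite{BJ}, and our treatment of long periods is a pulse interaction argument of the kind developed in \cite{SS}.

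\section{Transverse instability for large dispersion}\label{s:inst}

We linearize \eqref{e:model} about $(\phi,0)$ and consider perturbations of the form
\[
e^{\lambda t}\big(W(x)\cos k(y+L),\,V(x)\sin k(y+L)\big),
\]
which satisfy \eqref{e:BC} if $k\in\frac{\pi}{2L}\mathbb{N}$. Then $\lambda$ is an eigenvalue of the operator
\begin{equation}\label{e:Ak}
\mathcal A_k\begin{pmatrix}W\\V\end{pmatrix}
=\begin{pmatrix}\nu W_{xxx}+W_{xx}-(\phi W)_x-k^2W-kV\\ V_{xx}-k^2V+kW\end{pmatrix}
\end{equation}
in $L^2(\R)^2$. Let $\cX$ be the space of pairs in $H^2(\R\times(-L,L))$ that satisfy \eqref{e:BC}. Perturbations of the front satisfy a locally well-posed problem in $\cX$, by the usual contraction argument, because $e^{t(\Delta+\nu\partial_x^3)}$ obeys the smoothing estimates of the heat semigroup in $H^s$.

\begin{theorem}[Transverse instability]\label{t:main}
{\rm(a)} For every $r_0\in(0,1/4)$ there is $K_0>0$ with the following property. For every $K_1\in(0,K_0)$ there are $\nu_0,c>0$ such that, if
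\[
|\nu|\geq\nu_0\quad\text{and}\quad K_1\leq k^2|\nu|^{3/2}\leq K_0,
\]
then $\mathcal A_k$ has at least $c|\nu|^{1/2}$ eigenvalues $\lambda$, counted with algebraic multiplicity, in the disc
$\big||\nu|\lambda-\tfrac14\big|<r_0$.

{\rm(b)} There are $\nu_0,C_0>0$ such that the front is nonlinearly unstable whenever $|\nu|\geq\nu_0$ and $C_0|\nu|^{3/4}\leq L\leq\infty$. That is, for some $c_0=c_0(\nu,L)>0$ there are solutions of \eqref{e:model}--\eqref{e:BC} with $\|(u(0)-\phi,v(0))\|_{\cX}$ arbitrarily small and
\[
\inf_{x_0\in\R}\|(u(t)-\phi(\cdot-x_0),v(t))\|_{\cX}\geq c_0\qquad\text{for some }t>0 .
\]
\end{theorem}

The proof has five steps:
\begin{itemize}
\item Step 1: the frozen problems are uniformly hyperbolic for real $S$ near $1/4$, and their averaged exponents define a function $\Phi(S)$.
\item Step 2: the averaged exponents govern the size of the Evans function.
\item Step 3: $\Phi$ is not real analytic at $S=1/4$.
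\item Step 4: the Evans function has many zeros near $S=1/4$.
\item Step 5: linear instability implies nonlinear instability.
\end{itemize}
Steps 1 and 3 rest on two propositions about cnoidal waves, which we prove after fixing notation.

\paragraph{Rescaling.}
The symmetry $(x,u,v,\nu)\mapsto(-x,-u,-v,-\nu)$ allows us to take $\nu>0$. Set
\begin{equation}\label{e:scal}
\eps=\nu^{-1/2},\qquad k^2=\eps^3K,\qquad \lambda=\eps^2(S-\eps K),
\end{equation}
and use $\eps x$ as the new variable $x$. The profile then solves $\phi''+\eps\phi'=\frac12(\phi^2-1)$. We translate it so that its first zero is at $x=0$. The substitution $W=z'$, $V=k\eps^{-2}g'$ leads to the integrated eigenvalue problem
\begin{equation}\label{e:eig}
z'''+\eps z''-\phi z'=\eps Sz+Kg,\qquad g''=Sg-z .
\end{equation}
Differentiation maps its generalized eigenfunctions injectively to those of $\mathcal A_k$, so it suffices to count eigenvalues $S$ of \eqref{e:eig}. We always have $\Re S>0$, and we write
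\[
a=\sqrt S,\qquad \delta=a-\tfrac12,\qquad G=(S-\partial_x^2)^{-1}.
\]
Setting $\eps=0$ gives the \emph{frozen problem}
\begin{equation}\label{e:frozen}
Mz'=Kg,\quad g''=Sg-z,\qquad\text{where}\quad M=\partial_x^2-\psi,\quad \psi''=\tfrac12(\psi^2-1).
\end{equation}

\paragraph{The cnoidal waves.}
The equation for $\psi$ conserves $H=\frac12\psi'^2-\frac16\psi^3+\frac12\psi$. It has the homoclinic solution $1-q$, where $q(x)=3\operatorname{sech}^2(x/2)$. Let $\cD$ be the closed region of the phase plane bounded by this orbit. Its interior consists of the center $(-1,0)$ and periodic orbits, one for each period $T\in(2\pi,\infty)$, with $H=H(T)$ increasing from $-1/3$ to $1/3$. We assign $T=2\pi$ to the center.

We take $\psi$ even, with its minimum at $0$. We write $\av{\cdot}$ for the mean over a period, and
\[
\kappa=\frac{2\pi}T,\quad \bar\psi=\av\psi,\quad \tilde\psi=\psi-\bar\psi,\quad Q=1-\psi,\quad N=\av{\psi'^2},\quad I=TN .
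\]
Then $\av{\psi^2}=1$ and $dI/dH=T$, and $I\to24/5$ as $T\to\infty$.

The function $\psi/12$ is a translate of a Weierstrass function with $g_2=1/12$ and $g_3=-H/72$. Let
\[
E_2(x)=1-24\sum\sigma_1(n)x^n,\quad E_4(x)=1+240\sum\sigma_3(n)x^n,\quad E_6(x)=1-504\sum\sigma_5(n)x^n
\]
be the Eisenstein series. The classical expansions \cite[Chapter 23]{DLMF} give, for a parameter $\tau>0$,
\begin{equation}\label{e:nome}
\kappa^4E_4(e^{-2\tau})=1,\qquad \bar\psi=-\kappa^2E_2(e^{-2\tau}),\qquad \psi_n=-\frac{6\kappa^2n}{\sinh n\tau}\quad(n\neq0),
\end{equation}
where $\psi_n$ are the Fourier coefficients. With $s=2\pi^2/\tau$ and $\eta=s/T$, the modular transformation turns these into
\begin{equation}\label{e:dual}
\eta^4E_4(e^{-s})=1,\qquad \psi=\eta^2E_2(e^{-s})-\eta^2\sum_{j\in\mathbb Z}q(\eta(x-jT)),\qquad H=\tfrac13\eta^6E_6(e^{-s}).
\end{equation}
In particular $\varsigma:=d\log T/d\log s$ lies in $(0,1]$, and as $T\to\infty$,
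\begin{equation}\label{e:largeT}
Q=\sum_jq(\cdot-jT)+O(e^{-T}),\qquad \frac{H'(T)}{I}=60e^{-T}\big(1+O(e^{-T/2})\big).
\end{equation}

For $K=0$ the Floquet exponents of \eqref{e:frozen} are $a,0,0,0,-a$. The first proposition describes how the triple exponent splits. It also gives the sign of
\[
p(S)=\int_\R Gq\;M_\infty^{-1}Gq\,dx,\qquad M_\infty=\partial_x^2-1+q .
\]
Recall that $M_\infty$ has spectrum $\{\frac54,0,-\frac34\}\cup(-\infty,-1]$ and kernel spanned by $q'$, so it is invertible on even functions.

\begin{proposition}[The three small exponents]\label{p:cubic}
Fix $T>2\pi$. As $K\to0$, the Floquet exponents of \eqref{e:frozen} near zero are $K(m+o(1))$, where $m$ runs through the roots of a cubic polynomial $P$ depending on $T$ and $S$. For $S=1/4$ and every $T>2\pi$, one root of $P$ is positive and two have negative real part. Moreover, $p(1/4)>0$.
\end{proposition}

\begin{proof}
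\emph{The operator $M$.}
Write $\psi'^2=\frac13(\psi-r_1)(\psi-r_2)(\psi-r_3)$, where $-2<r_1<-1<r_2<1<r_3<2$ and $r_1+r_2+r_3=0$. Put $r=r_3$, and note that $r_2\leq2-r$. For $f=\sqrt{r_i-\psi}$ one computes
\[
Mf=-\tfrac34r_if+\tfrac56f^3,\qquad Mf^3=-\tfrac32(r_i^2-1)f+\tfrac54r_if^3 .
\]
So $-M$ has the eigenvalues $\frac14\big(-r_i\pm2\sqrt{5-r_i^2}\big)$ on the span of $f$ and $f^3$, with eigenfunctions that vanish at most once in $(0,T/2)$.

Let $\Lambda_0<\Lambda_1<\cdots$ be the eigenvalues of $-M$ on even periodic functions, that is, its Neumann eigenvalues on $(0,T/2)$. By Sturm's theorem, the choice $i=3$ gives $\Lambda_0$ and $\Lambda_1$. The choice $i=1$ gives the first two Dirichlet--Neumann eigenvalues, and the second of these is at least $1$ and at most $\Lambda_2$. Thus
\begin{equation}\label{e:Lame}
\Lambda_0<0<\Lambda_1,\qquad \Lambda_0+\Lambda_1=-r/2,\qquad \Lambda_2\geq1 .
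\end{equation}
In particular $M$ is invertible on even periodic functions, and its periodic kernel is spanned by $\psi'$.

Since $\int_0^T\sqrt{r-\psi}\,dx=2\sqrt3\,\pi$ and $r-\psi\geq2(r-1)$, we have $\kappa^2\geq\frac23(r-1)$. The equation for $\psi$ shows that the trace of the quadratic form of $-M$ on the span of $1$ and $\psi$ is $-N/\av{\tilde\psi^2}\leq-\kappa^2$. Its trace on any three-dimensional space of even functions is at least $\Lambda_0+\Lambda_1+\Lambda_2$. As $1-r/2+\kappa^2\geq1/2$, we conclude that
\begin{equation}\label{e:coer}
-\av{wMw}\geq\tfrac12\av{w^2}\qquad\text{for even }w\perp1,\psi .
\end{equation}

Let $e=M^{-1}1$ and $\chi=-\av e$. Direct calculation gives
\[
e=-\psi-\tfrac12(x\psi'+T\partial_T\psi),\qquad M^{-1}\psi=-1,\qquad M^{-1}\psi''=-\psi-e .
\]
The Fourier coefficients of $e$ are therefore $e_n=-\frac1{2T}\partial_T(T^2\psi_n)$, and \eqref{e:nome} yields
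\begin{equation}\label{e:dn}
\chi=\frac1{5\kappa^2}\frac{\sum n\sigma_1(n)e^{-2n\tau}}{\sum n\sigma_3(n)e^{-2n\tau}}\in\Big(0,\frac1{5\kappa^2}\Big],\qquad
d_n:=-\psi_ne_n=\frac{n\tau\coth n\tau}{2\varsigma}\,\psi_n^2\geq\frac{\psi_n^2}2 .
\end{equation}
In the rest of this proof $g$ denotes $G\tilde\psi$, $G_n=(S+n^2\kappa^2)^{-1}$, and Fourier sums run over $n\neq0$. Define
\begin{align*}
\Omega&=-\av{e\tilde\psi}=\sum d_n=1-\chi\bar\psi, &
\Xi&=\av{e\psi''}=\sum n^2\kappa^2d_n=\chi-\bar\psi,\\
\Theta&=-\av{eg}=\sum G_nd_n, &
J&=\av{g'^2}+3S\av{g^2},\qquad p_0=\av{gM^{-1}g}.
\end{align*}
The formula for $e_n$ also gives $\Xi=N+\frac1{4T}\partial_T(T^2N)=\frac14(5N+TH')$.

\emph{The cubic.}
We seek a solution $e^{\mu x}z$ with $z$ periodic and $\mu,K$ small. Put $w=(\partial_x+\mu)z=A\psi'+w_1$, with $w_1\perp\psi'$, and $B=\av z$. After conjugation by $e^{\mu x}$, the operator $M$ becomes $M+2\mu\partial_x+\mu^2$ and $G$ becomes $G+2\mu\partial_xG^2+O(\mu^2)$. The equation projected off $\psi'$, together with the mean-free part of $w=(\partial_x+\mu)z$, determines $w_1$ and $z=A\tilde\psi+B+z_1$ analytically in $(\mu,K)$ and linearly in $(A,B)$. To first order,
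\[
w_1=M^{-1}\big(A(Kg-2\mu\psi'')+KB/S\big),\qquad z_1'=w_1-\av{w_1}-\mu A\tilde\psi .
\]
Two equations remain. One is $\av{w_1}=\mu B$. The other is the projection onto $\psi'$. Its first-order part vanishes by parity, and its second-order part is
\[
\av{(Kg-2\mu\psi'')w_1}+A\big(\mu^2N-\mu K(2\av{g'^2}+\av{g\tilde\psi})\big).
\]
We insert $w_1$ and use $\av{g\tilde\psi}=\av{g'^2}+S\av{g^2}$. The determinant of the two equations is then a nonzero constant times $K^3P(\mu/K)+O((|\mu|+|K|)^4)$, where
\[
P(m)=\big(TH'm^2+(4\Theta-J)m-p_0\big)(\chi+Sm)-(\Theta+2\Xi m)^2 .
\]
This proves the first assertion.

From now on $S=1/4$. The leading coefficient of $P$ is positive. It is enough to prove that
\begin{equation}\label{e:goal}
P(0)=-\chi p_0-\Theta^2<0,\qquad P'(0)=-\chi J+4\bar\psi\Theta-Sp_0\leq0 .
\end{equation}
Indeed, $P$ then has a positive root, and the other two roots have positive product and negative sum.

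\emph{The case $s\leq12$.}
By \eqref{e:dual}, $\bar\psi=\eta^2(E_2(e^{-s})-12/s)<0$ and $T<4\pi$. Hence $\kappa>\frac12$, $G_1\leq2$, $\chi\leq\frac45$, and $\Omega\geq1$. Let $\theta=\Theta/\Omega$. Since $\Omega-\Xi=(1-\chi)(1+\bar\psi)\geq0$, Jensen's inequality gives
\[
\tfrac45\leq(S+\Xi/\Omega)^{-1}\leq\theta\leq2 .
\]
The function $w=-M^{-1}(g-\theta\tilde\psi)$ is even and orthogonal to $1$ and $\psi$. Set $\Gamma=-\av{wMw}$. Then $p_0=\theta^2\bar\psi\Omega-\Gamma$, so that
\[
P(0)=\chi\Gamma-\theta^2\Omega,\qquad P'(0)=-\chi J-|\bar\psi|\Theta(4-S\theta)+S\Gamma .
\]
Since $\Gamma=\av{w(g-G_1\tilde\psi)}$, \eqref{e:coer} implies $\Gamma\leq2\sum(G_1-G_n)^2\psi_n^2$. We have $G_2\geq G_1/4$, $\psi_2/\psi_1=1/\cosh\tau$, $\psi_n/\psi_1\leq ne^{-(n-1)\tau}$, and $\tau\geq\pi^2/6$. Therefore
\[
\Gamma\leq4G_1^2\psi_1^2\Big(\frac9{16\cosh^2\tau}+\sum_{n\geq3}n^2e^{-2(n-1)\tau}\Big)
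\leq4G_1^2\psi_1^2(0.079+0.014)\leq0.38\,G_1^2\psi_1^2 .
\]
As $2\psi_1^2\leq1$, it follows that $P(0)\leq0.8\cdot0.76-0.64<0$. Furthermore $J\geq2G_1\psi_1^2$, $\Theta\geq G_1\psi_1^2$, and $\chi+|\bar\psi|=\Xi\geq\kappa^2\Omega\geq\frac14$. Hence $P'(0)\leq(-2\Xi+0.19)G_1\psi_1^2<0$.

\emph{The case $s\geq12$.}
Let $h=GQ=\av Q/S-g$ and $p_1=\av{hM^{-1}h}$. In terms of $p_1$,
\begin{equation}\label{e:caseII}
\begin{aligned}
P(0)&=-\chi p_1-\big(\Theta-\chi\av Q/S\big)^2,\\
P'(0)&=-Sp_1-\chi\big(J+\av Q^2/S\big)+2(1+\bar\psi)\Theta .
\end{aligned}
\end{equation}
We show that the last two terms of $P'(0)$ have nonpositive sum, and then that $p_1>0$.

Let
\[
f(\xi)=\frac1{S+\xi^2}\Big(\frac{12\pi\xi}{T\sinh(\pi\xi/\eta)}\Big)^2 .
\]
Its Fourier transform $\hat f$ is a positive multiple of $q(\eta\,\cdot)*q(\eta\,\cdot)*e^{-|\cdot|/2}$, so it is even and decreasing in $|x|$. The transform of $(\xi f)'$ is $-x\hat f'(x)\geq0$. By Poisson summation and \eqref{e:dn},
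\[
0\leq\sum_{n\in\mathbb Z}(\xi f)'(n\kappa)=\frac{(12\eta/T)^2}{S}+J-4\varsigma\Theta .
\]
Since $\av Q\geq12\eta/T$ by \eqref{e:dual}, the sum in question is at most $2\Theta(1+\bar\psi-2\varsigma\chi)$. From $\chi=\frac1{2T}\partial_T(T^2\bar\psi)$ and $T^2\bar\psi=s^2E_2(e^{-s})-12s$ we obtain
\[
2\varsigma\chi-\bar\psi=\eta^2\frac{d}{ds}\big(sE_2(e^{-s})\big)\geq\frac{1+24(s-1)e^{-s}}{1+121e^{-s}}\geq1,
\]
as required.

Next, \eqref{e:dual} gives $r-1\leq1-r_2=Q(T/2)\leq145e^{-s}+24e^{-s/2}/(1-e^{-s})<0.062$. By \eqref{e:Lame}, $(\Lambda-\Lambda_0)(\Lambda-\Lambda_1)/\Lambda\geq0$ on the even spectrum of $-M$. Hence
\begin{equation}\label{e:Ray}
|\Lambda_0\Lambda_1|\,p_1\geq\av{hMh}-\tfrac r2\av{h^2}.
\end{equation}
Let $t_j=\av{QG^jQ}/\av{Q^2}$. From $Q''=Q-\frac12Q^2$ and $Q'^2\leq Q^2-\frac13Q^3$ we get
\[
\av{Q^2}=2\av Q,\qquad N\leq\tfrac15\av{Q^2},\qquad \av{Q^3}\leq\tfrac{12}5\av{Q^2},\qquad
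\av{Q^{1/2}G^{-1}Q^{1/2}}\leq\tfrac16\av{Q^2}.
\]
The Cauchy--Schwarz and H\"older inequalities now give
\[
t_1\geq\frac{6\av{Q^{3/2}}^2}{\av{Q^2}^2}\geq\frac{6\av{Q^2}}{\av{Q^3}}\geq\frac52 .
\]
The symbol $t=(\frac14+\xi^2)^{-1}$ of $G$ lies in $(0,4]$, so $(t-3)^2\leq4/t=1+4\xi^2$. Together with $N\leq\frac15\av{Q^2}$ this gives $t_2\leq6t_1-\frac{36}5$. Finally,
\[
\av{h'^2}=(t_1-\tfrac14t_2)\av{Q^2},\qquad \av{Qh^2}\geq\av{Qh}^2/\av Q=2t_1^2\av{Q^2}.
\]
The right side of \eqref{e:Ray}, divided by $\av{Q^2}$, is therefore at least
\[
2t_1^2-t_1-(\tfrac34+\tfrac r2)t_2\geq2t_1^2-t_1-1.281\,(6t_1-7.2).
\]
The last expression is positive at $t_1=\frac52$ and increasing thereafter. Thus $p_1>0$, and \eqref{e:goal} follows from \eqref{e:caseII}.

The proof that $p_1>0$ applies equally to $Q=q$, with $r=1$ and with integrals over $\R$ in place of means. It gives $p(1/4)>0$.
\end{proof}

The second proposition supplies estimates that are uniform as $T\to\infty$. Let $\check q(a)=\int q(x)e^{ax}dx$. Since $p(1/4)>0$, we may write
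\[
\check q(a)^2/\sqrt{p(S)}=\beta e^{-\delta\,t(\delta)},
\]
with $\beta>0$ constant and $t$ holomorphic near $\delta=0$. Define
\begin{equation}\label{e:F}
F(\zeta)=\frac{\beta e^{-\zeta}+\sqrt{\beta^2e^{-2\zeta}+1152}}{576}=\sum_{n\geq0}F_n\zeta^n .
\end{equation}
Because of the branch points of the square root, this series has a \emph{finite} radius of convergence, which we denote by $R_*$.

\begin{proposition}[Long periods]\label{p:long}
There are $T_0,K_*>0$, $c\in(0,\frac12)$, and a disc $\D$ centered at $1/4$ such that the following hold for $S\in\D$, $0<K\leq K_*$, and $T\geq T_0$.
\begin{itemize}
\item[\rm(i)] If $\rho:=Ke^{3T/5}\leq1$, then \eqref{e:frozen} has three Floquet exponents with $|\mu|T<\rho$ and one with $|\mu-a|T<\rho$.
\item[\rm(ii)] If $S$ is real, then \eqref{e:frozen} has no nontrivial bounded solution. The same is true for $\psi=1-q$.
\item[\rm(iii)] Let $R<R_*$. For all large $T$, the cubic $P$ has a root $m$ that is holomorphic in $|\delta|\leq R/T$ and satisfies, uniformly there,
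\[
Te^{-T/2}m=\sqrt{p(S)}\,F\big(\delta(T+t(\delta))\big)+O(e^{-cT}).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\D$ so that $|\delta|\leq\frac1{100}$ and $\Re p\geq\frac12p(\frac14)$ on it. For $\vartheta=\mu T$ with $|\vartheta|\leq4$, we work with functions satisfying $f(x+T)=e^\vartheta f(x)$. Norms are taken on the cell $(-T/2,T/2)$. A star indicates that $\vartheta$ is replaced by $-\vartheta$, and $(f,f^*)$ is the integral of $ff^*$ over the cell. For a decaying function $f$ on $\R$ let $[f]=\sum_je^{j\vartheta}f(\cdot-jT)$.

\emph{Reduction to a scalar equation.}
For $|\Lambda|=\frac12$ the kernel of $(M_\infty-\Lambda)^{-1}$ is $O(e^{-|x-x'|/2})$. By \eqref{e:largeT}, the map $f\mapsto[(M_\infty-\Lambda)^{-1}(1_{\rm cell}f)]$ inverts $M-\Lambda$ up to an error $O(e^{-cT})$, in both $L^1$ and $L^\infty$. We integrate over this circle. It follows that $M$ has a spectral projection $\Pi$ of rank one for the enclosed disc. It also follows that $\Pi$ and the reduced inverse $\cR=M^{-1}(1-\Pi)$ are holomorphic in $\vartheta$, uniformly bounded in $L^1$ and $L^\infty$, and within $O(e^{-cT})$ of the periodizations of the corresponding operators for $M_\infty$.

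Let $\Psi=\Pi[q']$, and let $Z$ be its antiderivative with the same multiplier. At $\vartheta=0$ the function $\Psi$ is a multiple of $\psi'$ and has mean zero, so $Z$ is holomorphic there as well. Since $M[q']=[(Q-q)q']=O(e^{-T})$,
\[
\Psi=[q']+O(e^{-4T/5}),\qquad Z=[q]+O(e^{-4T/5})
\]
in $L^1$ and $L^\infty$. Set
\[
b_0=(M\Psi,\Psi^*),\qquad b_1=(GZ,\Psi^*),\qquad b_2=(\cR GZ,GZ^*).
\]
Up to $O(e^{-8T/5})$, $b_0$ equals $\sum_je^{j\vartheta}\int_\R(Q-q)q'\,q'(\cdot+jT)\,dx$. To this accuracy the terms with $|j|\geq2$ vanish, and the integrals with $j=\pm1$ equal $-12e^{-T}\int qq'e^{-x}dx=-288e^{-T}$. For $b_1$ we use $Gq(x)=\frac1{2a}\check q(a)e^{-a|x|}+O(e^{-|x|})$ and $\int q'e^{ax}dx=-a\check q(a)$. Observe that $b_0$ is even in $\vartheta$ and vanishes at $0$, while $b_1$ is odd. With the Schwarz lemma we obtain
\begin{equation}\label{e:b}
\begin{aligned}
b_0&=576e^{-T}(1-\cosh\vartheta)+O(e^{-8T/5}|\vartheta|^2),\\
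b_1&=-\check q(a)^2e^{-aT}\sinh\vartheta+O(e^{-4T/5}|\vartheta|),\\
b_2&=p(S)+O(e^{-cT}).
\end{aligned}
\end{equation}

The equation $Mz'=KGz$ holds if and only if, for some $\alpha\in\C$, we have $z'=\alpha\Psi+K\cR Gz$ and $\alpha b_0=K(Gz,\Psi^*)$. Write $z=\alpha Z+\tilde z$. After an integration by parts these conditions become
\begin{gather}
\tilde z'=K\cR G(\alpha Z+\tilde z),\label{e:zt}\\
\alpha(b_0-Kb_1+K^2b_2)+K^2(\cR G\tilde z,GZ^*)=0 .\label{e:scalar}
\end{gather}
The last term is $O(K^2\|\tilde z\|_\infty)$. If $KT/|\vartheta|$ is small, then \eqref{e:zt} has a unique solution, and
\begin{equation}\label{e:ztb}
\|\tilde z\|_\infty\leq C|\alpha|KT/|\vartheta| .
\end{equation}

\emph{Proof of} (i).
We show that no exponent crosses the circles $|\vartheta|=\rho$ and $|\vartheta-aT|=\rho$ as the coupling constant increases from $0$ to $K$. On the first circle $|b_0|\geq c'K^2e^{T/5}$ for some $c'>0$, while the other terms in \eqref{e:scalar} are $O(|\alpha|K^2e^{0.11T})$. So $\alpha=0$ and $z=0$.

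On the second circle we use the norm $\sup|e^{-\mu x}f|$. In this norm $\|\partial_x^{-1}\|\leq C$ and $\|G\|\leq CT/\rho$. The propagator of $Mw=0$ over a distance $\ell\leq T$ is $O(e^\ell)$, by Gronwall's inequality, because $\|Q\|_{1}\leq C$. Its monodromy has trace $2$ and determinant $1$. So the homogeneous part of Duhamel's formula for $w(x+T)+w(x-T)-2w(x)$ cancels, and
\[
|2\cosh\vartheta-2|\,\|w\|\leq Ce^T\|Mw\| .
\]
Thus $\|M^{-1}\|\leq Ce^{0.51T}$ and $\|K\partial_x^{-1}M^{-1}G\|\leq CTe^{-0.09T}<1$. Again $z=0$.

\emph{Proof of} (ii).
We must exclude $\vartheta\in i[-\pi,\pi]$, and we need a substitute for \eqref{e:ztb} near $\vartheta=0$. Let $G_*=(1-\partial_x^2)^{-1}$. The operator $\cR_1=\cR+G_*=G_*(\Pi+Q\cR)$ is uniformly bounded from $L^\infty$ to $L^1$. Also $S^{-1}-G_*G=\partial_x\mathcal K$, where $\mathcal K$ is convolution with an integrable function. Hence \eqref{e:zt} reads
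\[
(\partial_x+K/S)\tilde z=K(\alpha\cR GZ+\cR_1G\tilde z)+K\partial_x\mathcal K\tilde z .
\]
The inverse of $\partial_x+K/S$ has norm at most $1+S/(KT)$ from $L^1$ to $L^\infty$, and its composition with $\partial_x$ has norm at most $2$ on $L^\infty$. Therefore $\|\tilde z\|_\infty\leq C(K+T^{-1})|\alpha|$ for small $K$ and large $T$.

Now $b_0$ is real and nonnegative. The number $b_1$ is imaginary, because $Z^*=\bar Z$ and $G\partial_x$ is skew-adjoint. If $\alpha\neq0$, we divide \eqref{e:scalar} by $\alpha K^2$ and take real parts to get $p(S)\leq C(K+T^{-1})$, which is false. So $z=0$.

For $\psi=1-q$ the same argument applies in $L^\infty(\R)$ and $L^1(\R)$, with $Z=q$, $b_0=b_1=0$, and $T^{-1}=0$.

\emph{Proof of} (iii).
Take $\alpha=1$ and $\vartheta=Ke^{T/2}\omega$, with $\omega$ in a fixed compact subset of $\C\setminus\{0\}$. Divide \eqref{e:scalar} by $K^2$ and let $K\to0$ along a subsequence. By \eqref{e:b} and \eqref{e:ztb}, the limit is a holomorphic function of $(\omega,\delta)$ of the form
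\[
-288\omega^2+\check q(a)^2e^{-\delta T}\omega+p(S)+O(e^{-cT}).
\]
The quadratic has the root $\sqrt p\,F(\delta(T+t(\delta)))$. For $|\delta|\leq R/T$ and large $T$, this root stays away from zero and from the other root. By Rouch\'e's theorem the limit function has a unique zero $\omega$ nearby. This zero is holomorphic in $\delta$ and within $O(e^{-cT})$ of the root. By Hurwitz's theorem and Proposition \ref{p:cubic}, $m=e^{T/2}\omega/T$ is a root of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We regard \eqref{e:eig} and \eqref{e:frozen} as first-order systems in $\C^5$. We shrink $\D$ so that its radius is less than $r_0/2$.

\paragraph{Step 1:}
Let $\gamma(T,S,K)$ be the sum of the two largest real parts of the Floquet exponents of \eqref{e:frozen}. Define $T(X)$, for $X>0$, by $I=\frac{24}5e^{-X}$, so that $|dX|=TH'\,dT/I$. Set
\begin{equation}\label{e:UK}
U_K(S)=\int_0^\infty\big(\gamma(T(X),S,K)-\gamma(2\pi,S,K)\big)\,dX .
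\end{equation}

Consider first a bounded range of periods, $2\pi\leq T\leq T_1$. We label the orbits by the amplitude $A=1+\max\psi\geq0$, on which the period and the monodromy matrix $\mathcal M$ depend analytically. The function $K^{-3}\det(e^{KmT}-\mathcal M)$ is holomorphic at $K=0$. For $A>0$ this follows from Proposition \ref{p:cubic}, and for $A=0$ by continuity. Its value at $K=0$ is a cubic in $m$ with leading coefficient $T^3(2-2\cosh aT)\neq0$. For $A>0$ it has the same set of roots as $P$. For $A=0$ the exponents solve $(\mu^3+\mu)(S-\mu^2)=K$, so the roots are $1/S$ and, twice, $-1/(2S+2)$.

By Proposition \ref{p:cubic} and compactness, for $S$ near $1/4$ this cubic has one simple root in the right half-plane and two roots in the left half-plane, throughout the range. Consequently, for small $K>0$, there is no imaginary exponent and
\begin{equation}\label{e:bounded}
\gamma=\Re\big(a+Kf(A,S,K)\big)\qquad\text{with $f$ analytic}.
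\end{equation}
We shrink $\D$ so that this holds on $\D$ with $T_1=T_0$. Note that $A\leq Ce^{-X/2}$.

For $T\geq T_0$ we have
\begin{equation}\label{e:dom}
|\gamma-\Re a|\leq CKe^{3T/5}.
\end{equation}
If $Ke^{3T/5}\leq1$, this follows from Proposition \ref{p:long}(i) and $\det\mathcal M=1$. Otherwise it holds because $\gamma$ is bounded.

By \eqref{e:largeT}, \eqref{e:bounded}, and \eqref{e:dom}, the integral \eqref{e:UK} converges for small $K$, and
\begin{equation}\label{e:UKb}
|U_K|\leq CK\quad\text{on }\D .
\end{equation}
Let $m_*(T,S)$ be the largest real part of a root of the cubic. Let $m_a(T,S)$ be the derivative at $K=0$ of the exponent near $a$; it is holomorphic in $S$. Both are $O(e^{3T/5})$ by Proposition \ref{p:long}(i). For real $S\in\D$, dominated convergence gives
\begin{equation}\label{e:Phi}
\lim_{K\to0}\frac{U_K(S)}K=\Phi(S):=\int_0^\infty\big((m_*+m_a)(T(X),S)-(m_*+m_a)(2\pi,S)\big)\,dX .
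\end{equation}

At the end states $\phi=\pm1$, the exponents of \eqref{e:eig} solve
\[
\mu^3+\eps\mu^2\mp\mu-\eps S=K/(S-\mu^2).
\]
Taking real parts shows that there is no imaginary root when $\Re S>0$, $K>0$, and $\eps\geq0$. Letting $\eps$ and then $K$ tend to zero, we see that exactly two roots have positive real part.

Combining this with Proposition \ref{p:long}(ii) and the discussion of bounded periods, we find that for real $S\in\D$ and small $K>0$ the frozen problem has no nontrivial bounded solution along any orbit in $\cD$. A linear skew-product flow with this property over a compact, connected, chain recurrent base has an exponential dichotomy \cite{Selgrade,SaSe}. This applies to $\cD$, in which periodic points are dense. So \eqref{e:frozen} has an exponential dichotomy over $\cD$, with a continuous unstable bundle of rank two.

\paragraph{Step 2:}
Let $\mathbf p(x)=(\phi(x),\phi'(x))$. Along the front $dH/dx=-\eps\phi'^2$, so $\mathbf p$ stays in $\cD$. We claim that for every continuous function $f$ on $\cD$ and every $X_0>0$,
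\begin{equation}\label{e:avg}
\lim_{\eps\to0}\eps\int_0^{X_0/\eps}f(\mathbf p)\,dx=\int_0^{X_0}\av f_{T(X)}\,dX,
\end{equation}
where $\av f_T$ is the mean over the orbit of period $T$. On a compact annulus of periodic orbits this is classical averaging, since $H$ drops by $\eps I+O(\eps^2)$ in each period. It remains to show that the front leaves the boundary of $\cD$ promptly.

Let $d=\frac13-H$, so that $(1-\phi)^2\geq2d$. At a point where $d\leq\frac16$ and $\phi\leq0$, the orbit is away from both equilibria, and $d$ gains at least $c_1\eps$ over the next unit interval. Where $\phi\geq0$, the function $1-\phi$ is a subsolution of $\partial_x^2+\eps\partial_x-\frac12$. Hence $1-\phi\leq2e^{-\ell/4}$ at the midpoint of any interval of length $\ell$ on which $\phi\geq0$, and so $\ell\leq2\log(2/d)$. Therefore $d$ reaches a small value $d_0$ at some
\[
x\leq C\sum_{1\leq n\leq d_0/(c_1\eps)}\log\frac2{nc_1\eps}\leq\frac C\eps\,d_0\log\frac1{d_0}.
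\]
Letting $d_0\to0$ proves \eqref{e:avg}.

The same comparison gives $1-\phi\leq e^{x/2}$ for $x\leq0$. Near the center, the Lyapunov function $H+\frac13+\frac\eps2(1+\phi)\phi'$ gives, for some $c_2>0$,
\begin{equation}\label{e:tail}
\limsup_{\eps\to0}\ \eps\int_{X_0/\eps}^\infty|1+\phi|\,dx\leq Ce^{-c_2X_0}.
\end{equation}

Now fix a small $K>0$, and consider \eqref{e:eig} with coupling constants $K_\eps\to K$ as $\eps\to0$. We pass to the induced system on $\bigwedge^2\C^5$. At $x=\pm\infty$, the sum $\gamma_\pm$ of the two unstable exponents is a simple eigenvalue of this system, and it has strictly largest real part. Choose a right eigenvector $\mathbf r_-$ for $\gamma_-$ and a left eigenvector $\mathbf l_+$ for $\gamma_+$, holomorphic near $\overline\D$ and converging to nonvanishing limits as $\eps\to0$. Let $Y$ be the solution with $e^{-\gamma_-x}Y\to\mathbf r_-$ as $x\to-\infty$. The Evans function is
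\[
\cE_\eps(S)=\lim_{x\to\infty}e^{-\gamma_+x}\,\mathbf l_+\cdot Y(x).
\]
It is holomorphic, and its zeros are the eigenvalues of \eqref{e:eig}, with order equal to algebraic multiplicity \cite[Theorem 4.1]{Sandstede}. We claim that $\eps\log|\cE_\eps|$ is bounded above, uniformly on $\D$, and that
\begin{equation}\label{e:Evans}
\limsup_{\eps\to0}\eps\log|\cE_\eps|\leq U_K\ \text{ on }\D,\qquad
\lim_{\eps\to0}\eps\log|\cE_\eps|=U_K\ \text{ on }\D\cap\R .
\end{equation}

The bound on $1-\phi$ shows that $\log|Y(0)|$ is bounded. In a norm adapted to the limiting matrix at $+\infty$,
\[
\frac d{dx}\log|Y|\leq\Re\gamma_++C|1+\phi| .
\]
With \eqref{e:tail}, this gives the uniform bound. It also shows that the range $x\geq X_0/\eps$ contributes at most $Ce^{-c_2X_0}$ to the upper limit.

For $0\leq x\leq X_0/\eps$, let $f_\ell$ be $\ell^{-1}$ times the logarithm of the norm of the frozen propagator on $\bigwedge^2\C^5$ over a distance $\ell$. This is a continuous function on $\cD$. For fixed $\ell$,
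\[
\log|Y(x+\ell)|-\log|Y(x)|\leq\ell f_\ell(\mathbf p(x))+o(1)
\]
uniformly in $x$. We integrate in $x$ and apply \eqref{e:avg}. As $\ell\to\infty$, $f_\ell$ converges boundedly to $\gamma$ on the periodic orbits. Since $\Re\gamma_+\to\gamma(2\pi,S,K)$, the first part of \eqref{e:Evans} follows on letting $X_0\to\infty$.

Let $S$ be real. By Step 1, the exterior square of the unstable bundle is a dominant line bundle over $\cD$. For large $\ell$, the frozen propagator over a distance $\ell$ maps any sufficiently narrow cone field about this bundle strictly into itself. So does the true propagator when $\eps$ is small. Since $Y$ lies in the cone near $-\infty$, its direction is within $o(1)$ of the bundle, uniformly in $x$. Hence
\[
\frac d{dx}\log|Y|=f(\mathbf p)+o(1),
\]
where $f$ is the frozen growth rate along the bundle. The function $f$ is continuous and $\av f_T=\gamma(T,S,K)$. For large $X_0$ and $x\geq X_0/\eps$, the quantity $|\mathbf l_+\cdot Y|$ is comparable to $|Y|$, so its logarithmic derivative is $\Re\gamma_++O(|1+\phi|)$. The second part of \eqref{e:Evans} now follows from \eqref{e:avg} and \eqref{e:tail}.

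\paragraph{Step 3:}
We show that $\Phi$ does not agree almost everywhere with a real analytic function in any neighborhood of $S=1/4$. We use $\delta$ as the variable. Choose $R<R_*$ so close to $R_*$ that
\[
B:=\frac1{(\frac12+c)R}<\frac2{R_*},
\]
and take $T_1$ so large that Proposition \ref{p:long}(iii) applies for $T\geq T_1$.

By \eqref{e:bounded}, the part $T\leq T_1$ of \eqref{e:Phi} is analytic near $\delta=0$. In the part $T\geq T_1$, so are the contributions of $m_a$ and of the terms evaluated at $2\pi$. What remains is
\[
\Phi_1(\delta)=\int_{T_1}^\infty m_*(T,S)\frac{TH'}I\,dT .
\]
For real $\delta$, the root in Proposition \ref{p:long}(iii) has positive real part. No other root does, because the unstable bundle has rank two. So this root is real and equals $m_*$. By \eqref{e:largeT}, the integrand of $\Phi_1$ therefore extends holomorphically to $|\delta|\leq R/T$, where it equals
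\begin{equation}\label{e:integrand}
60e^{-T/2}\sqrt p\,F\big(\delta(T+t(\delta))\big)+O(e^{-(1/2+c)T}).
\end{equation}
For all small real $\delta$ the integrand is $O(Te^{-2T/5})$. Split the integral at $T=R/(2|\delta|)$. The outer part is exponentially small in $1/|\delta|$, and Taylor's formula applies in the inner part. Hence $\Phi_1$ has an asymptotic power series at $\delta=0$, which is obtained by integrating the Taylor series of \eqref{e:integrand} term by term.

Let $\mathfrak G$ be the set of formal series $\sum c_n\delta^n$ with $|c_n|\leq Cn!\,B^n$ for some $C$. It is a vector space that contains the convergent series and is preserved by multiplication by them. By Cauchy's estimates, the error in \eqref{e:integrand} contributes coefficients bounded by $CR^{-n}\int_0^\infty T^ne^{-(1/2+c)T}dT$. It thus contributes an element of $\mathfrak G$. The main term contributes
\[
60\sqrt p\,e^{t/2}\sum_{n\geq0}F_n\delta^n\Big(2^{n+1}n!-\int_0^{T_1+t}T^ne^{-T/2}dT\Big).
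\]
The integrals here form a convergent series, and the prefactor is analytic and nonzero.

If $\Phi$ agreed almost everywhere with an analytic function, the asymptotic series of $\Phi_1$ would converge. Then $\sum2^nn!\,F_n\delta^n$ would belong to $\mathfrak G$, that is, $|F_n|\leq C(B/2)^n$. The radius of convergence of \eqref{e:F} would be at least $2/B>R_*$, a contradiction.

\paragraph{Step 4:}
Call $K>0$ \emph{exceptional} if, along some sequence $\eps\to0$ with $K_\eps\to K$, the function $\cE_\eps$ has $o(1/\eps)$ zeros in $\D$. We show that no sufficiently small $K$ is exceptional.

We use the following compactness theorem \cite[Theorems 3.2.12 and 3.2.13]{Hormander}. Suppose that a sequence of subharmonic functions on a disc is uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function. The limit equals the pointwise upper limit of the subsequence almost everywhere, with respect to every compactly supported positive measure whose logarithmic potential is continuous. This covers both area and length on a segment.

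Let $K$ be small and exceptional. By Step 2 the theorem applies to $\eps\log|\cE_\eps|$. The Laplacian of this function has total mass $2\pi\eps$ times the number of zeros, so the limit $h_K$ is harmonic. By \eqref{e:Evans} and \eqref{e:UKb},
\[
h_K\leq CK\ \text{ on }\D,\qquad h_K=U_K\ \text{ almost everywhere on }\D\cap\R .
\]
Suppose that there were exceptional values $K_j\to0$. The harmonic functions $h_{K_j}/K_j$ are uniformly bounded above, and by \eqref{e:Phi} they converge to $\Phi$ almost everywhere on $\D\cap\R$. By Harnack's inequality a subsequence converges locally uniformly to a harmonic function. Its restriction to the real axis is analytic and equals $\Phi$ almost everywhere. This contradicts Step 3.

Hence some interval $(0,K_0]$ contains no exceptional value. Let $K_1\in(0,K_0)$. By compactness, for all small $\eps$ and all coupling constants in $[K_1,K_0]$, the number of zeros of $\cE_\eps$ in $\D$ is at least a constant times $1/\eps$. In view of \eqref{e:scal}, this proves (a).

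\paragraph{Step 5:}
Apply (a) with $r_0=1/8$ and $K_1=K_0/4$, and let $C_0=\pi/\sqrt{K_0}$. If $C_0\nu^{3/4}\leq L<\infty$, some $k\in\frac\pi{2L}\mathbb N$ lies in the unstable band. The linearized time-one map on $\cX$ then has an eigenvalue of modulus greater than one, with an eigenfunction whose first component has zero mean in $y$. If $L=\infty$, we take the Fourier transform in $y$. Since $e^{\mathcal A_k}$ is norm continuous in $k$, the linearized time-one map again has spectral radius greater than one.

Henry's theorem \cite[Theorem 5.1.5]{Henry} states that the origin is unstable for a continuous map $U\mapsto\mathcal LU+O(\|U\|^2)$ of a Banach space, if the bounded operator $\mathcal L$ has spectral radius greater than one. For $L=\infty$ this proves (b), because the infimum is finite only at $x_0=0$.

For $L<\infty$, let $\cX_0\subset\cX$ be the subspace orthogonal to $(\phi_x,0)$ in $L^2$. We follow the time-one map by the small translation in $x$ that returns the perturbation to $\cX_0$. The time-one map gains a derivative in $x$. Hence the composite map on $\cX_0$ has the form $\mathcal LU+O(\|U\|^2)$, where $\mathcal L$ is the linearized time-one map followed by the orthogonal projection onto $\cX_0$. The unstable eigenfunction lies in the complexification of $\cX_0$, so Henry's theorem applies. Consider the first iterate outside a small fixed ball. It is still small, and for small elements of $\cX_0$ the distance to the translates of the front is comparable to the norm. This proves (b).
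\end{proof}

\section{Narrow channels and monotone fronts}\label{s:stab}

We now show that the instability needs both a wide channel and an oscillatory profile. Fix $h\in C_c^\infty(\R)$ with $\int h=1$. We separate the mass of a perturbation on each line $y=\text{const}$ by writing
\begin{equation}\label{e:split}
u-\phi=m(y,t)h(x)+W_x,\qquad v=n(y,t)h(x)+V_x .
\end{equation}

\begin{theorem}[Absence of instability]\label{t:stab}
{\rm(a)} If $\nu\neq0$ and $L<\frac\pi2(3|\nu|)^{1/4}$, then $\mathcal A_k$ has no eigenvalue with $\Re\lambda\geq0$ for any $k\geq\frac\pi{2L}$.

{\rm(b)} Let $|\nu|\leq1/4$ and $0<L\leq\infty$. Suppose that the initial data have the form \eqref{e:split}, where $(W,V)$ and $(m,n)$ satisfy \eqref{e:BC} and are sufficiently small in $H^2$. If $L=\infty$, suppose that $m=n=0$. Then the solution is global, and for some constant $x_0$,
\[
\|u(t)-\phi(\cdot-x_0)\|_{L^p}+\|v(t)\|_{L^p}\to0\quad\text{as }t\to\infty\quad\text{for }p\in[2,\infty).
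\]
\end{theorem}

Part (a) uses the energy identity of \cite{BCH}. Part (b) uses the antiderivative method of \cite{Pego,Raj}, together with the fact that the masses obey a closed linear system.

\begin{proof}
(a) The rescaled front lies in $\cD$ for every $\eps>0$, and $\psi'^2\leq4/3$ on $\cD$. So $\frac12|\phi_x|\leq(3|\nu|)^{-1/2}$ in the original variable. Pairing \eqref{e:Ak} with an eigenfunction gives $\Re\lambda\leq(3|\nu|)^{-1/2}-k^2<0$.

(b) Let $\delta$ bound the size of the data. If $L<\infty$, we translate $\phi$ by half the mean of $m$, after which $m$ has mean zero and the data are $O(\delta)$. The masses solve
\[
m_t+n_y=m_{yy},\qquad n_t+m_y=n_{yy},
\]
so $\|(m,n)\|_{H^2}\leq C\delta e^{-ct}$ by the Poincar\'e inequality. The antiderivatives solve
\begin{align*}
W_t+\phi W_x+V_y-\Delta W-\nu W_{xxx}&=m(h'+\nu h''-\phi h)-\tfrac12(mh+W_x)^2,\\
V_t+W_y-\Delta V&=nh' .
\end{align*}
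We extend $W$ evenly and $V$ oddly across the walls. For a small $\theta>0$ set
\[
E=\sum_{j=0}^2\theta^j\|\nabla^j(W,V)\|_{L^2}^2,\qquad D=\|\nabla(W,V)\|_{H^2}^2 .
\]
The coupling and dispersive terms are skew-symmetric. At order $j=0$, the transport term contributes $\iint\phi_xW^2\leq0$ to $dE/dt$. At orders $j=1,2$ it contributes at most $C\theta^j\|\nabla W\|_{H^{j-1}}^2$, which the dissipation of lower order absorbs. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ bound the remaining terms, and we obtain
\[
\frac{dE}{dt}+cD\leq C\sqrt E\,(D+\delta e^{-ct}).
\]
For small $\delta$, a continuity argument gives $E\leq C\delta^2$ for all time and $\int_0^\infty D\,dt<\infty$. The function $\|\nabla(W,V)\|_{L^2}^2$ is then integrable in $t$ and has a bounded derivative, so it tends to zero. Thus the perturbation tends to zero in $L^2$ and stays bounded in $H^1$. Interpolation completes the proof.
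\end{proof}

\section{Concluding remarks}

Planar fronts of \eqref{e:model} are not stable in general: with strong dispersion they are unstable in all sufficiently wide channels and on the whole plane. The width at which a transverse mode first becomes unstable lies between constant multiples of $|\nu|^{1/4}$ and $|\nu|^{3/4}$. We have not determined the exact exponent, and the proof gives no numerical value for $\nu_0$. Whether fronts with moderate dispersion attract \emph{large} perturbations in channels of every width remains open.

The viscosity in the second equation of \eqref{e:model}, whose removal is the second question raised in \cite{BCH}, is what produces this instability. Suppose that this equation is replaced by $v_t+u_y=d\Delta v$. For any fixed $d>0$, set $k^2=d\eps^3K$ and $\lambda+dk^2=d\eps^2S$. Then \eqref{e:eig} changes only in the $O(\eps)$ coefficient of $z$. The proof of Theorem \ref{t:main} applies and gives eigenvalues near $d/(4|\nu|)$. For $d=0$, on the other hand, $V=kW/\lambda$. An eigenvalue with $\Re\lambda>0$ then makes $\lambda+k^2+k^2/\lambda$ an unstable eigenvalue of the one-dimensional problem. So without that viscosity, transverse motion cannot create an unstable eigenvalue for a stationary front that has none in one dimension.

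\end{document}
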